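\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array,tabularx}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\setlist{itemsep=2pt,topsep=5pt}
\title{Positive Charges Beyond the Voronoi Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Voronoi diagram with $\ell$ sites in $\R^n$ has $O(\ell^{\lceil n/2\rceil})$
cells. We show that this order does not bound the number of equilibria of
$\ell$ positive point charges in any dimension $n\geq4$. Their Newtonian
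potential can have $c_n\ell^{\lceil n/2\rceil+\lfloor n/2\rfloor/(n-1)}$
nondegenerate critical points. In $\R^4$ the exponent is $8/3$, so no
quadratic bound holds there for positive charges. A planar version of the
construction gives $c\,\ell^{3/2}$ critical points for the restriction of a
positive Coulomb potential to a plane, and for coplanar charges of both signs.
\end{abstract}

\tableofcontents

\section{Problem, conventions, and results}

Place nonzero charges $\zeta_1,\dots,\zeta_\ell$ at distinct sites
$A_1,\dots,A_\ell\in\R^n$. Following Gabrielov--Novikov--Shapiro
(GNS)~\cite{GNS}, put
\begin{equation}\label{eq:potential}
 V_\alpha(x)=\sum_{i=1}^{\ell}\zeta_i|x-A_i|^{-2\alpha},\qquad\alpha>0.
\end{equation}
An equilibrium is a critical point of $V_\alpha$ away from the sites. For
$n\geq3$, the Newtonian potential is the harmonic case $2\alpha=n-2$.
Maxwell's problem, in the form given by Morse and Cairns~\cite{MC}, asks how
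many equilibria there can be.

Write $N^+_\ell(n)$ for the largest number of equilibria of the Newtonian
potential of $\ell$ positive charges in $\R^n$, over the configurations whose
equilibria are all nondegenerate. This number is finite by
\cite[Theorem~1.5]{GNS}. GNS proposed to bound the equilibria of positive
charges by the cells of the Voronoi diagram of the sites. Any such bound, even
one with an arbitrary constant factor and with the most complicated diagram in
place of the actual one, would give
\begin{equation}\label{eq:order}
 N^+_\ell(n)=O\bigl(\ell^{\lceil n/2\rceil}\bigr).
\end{equation}
For $n=3$, this is the quadratic order of Maxwell's bound $(\ell-1)^2$. The
counterexamples of \cite{ABK,Duan,EFO} defeat the exact inequalities of
Maxwell and of GNS, but they are all compatible with \eqref{eq:order}. We
decide \eqref{eq:order} in every dimension above three.

\begin{theorem}\label{thm:main}
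There are constants $c_n,c>0$ for which the following statements hold for all
sufficiently large $\ell$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $n\geq4$,
\begin{equation}\label{eq:main}
 N^+_\ell(n)\geq c_n\ell^{\gamma_n},\qquad
 \gamma_n=\Bigl\lceil\frac n2\Bigr\rceil+\frac{\lfloor n/2\rfloor}{n-1}
 \geq\Bigl\lceil\frac n2\Bigr\rceil+\frac12.
\end{equation}
In particular, \eqref{eq:order} is false for every $n\geq4$.
\item There are $\ell$ positive charges in $\R^3$ and a plane $L$ such that
$V_{1/2}|_L$ has at least $c\,\ell^{3/2}$ critical points, all nondegenerate.
\item For every $\alpha>0$, there are $\ell$ real charges in $\R^2$ such that
$V_\alpha$ has at least $c\,\ell^{3/2}$ critical points, all nondegenerate.
\end{enumerate}
\end{theorem}

Part (a) is proved in Sections~\ref{sec:model}--\ref{sec:positive}, and parts
(b) and (c) in Section~\ref{sec:planar}. No computer calculation is used. The
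charges are unequal, and the case $n=3$ of \eqref{eq:order} is not decided
here.

\subsection{The Voronoi order}

Two points belong to the same Voronoi cell when they have the same set of
nearest sites. The cells are the projections of the faces of the polyhedron
\begin{equation}
 \{(x,h)\in\R^n\times\R:\ h\geq2x\cdot A_i-|A_i|^2\text{ for all }i\}.
\end{equation}
It has dimension $n+1$ and $\ell$ facets, so the upper bound
theorem~\cite{McMullen} gives $O(\ell^{\lceil n/2\rceil})$ cells. The cells cut
on a plane come from a three-dimensional polyhedron in the same way, and there
are $O(\ell)$ of them.

In each part of Theorem~\ref{thm:main}, the critical points therefore
outnumber the cells of every Voronoi diagram on $\ell$ sites, or of its section
by $L$, by a factor of order at least $\sqrt\ell$.

\subsection{What earlier work proves}

For a fixed generic positive configuration and sufficiently large $\alpha$,
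GNS identify the equilibria with the effective Voronoi cells of positive
codimension~\cite[Theorem~1.7]{GNS}. A cell is effective if it meets the convex
hull of its nearest sites. Thus the Voronoi order is a valid bound in the
large-exponent limit. Edelsbrunner and Pach~\cite{EP} show that the distance
function to $\ell$ sites does attain this order.

GNS Conjecture~1.8 extends the comparison to $\alpha\geq1/2$, index by index,
and to restrictions to affine subspaces. The arXiv version of~\cite{GNS}
states it for charges of one sign. Edelsbrunner--Fillmore--Oliveira
(EFO)~\cite{EFO} and Duan~\cite{Duan} study it for unit charges. EFO found a
symmetric example with too many equilibria of index one. Duan certified a
generic perturbation of it and also gave an example on a line. The ratios
obtained in~\cite{Duan} are $9/7$ and $2$.

In $\R^3$, EFO construct unit charges with almost $25\ell/7$ equilibria.
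Arathoon--Ball--Kvalheim (ABK)~\cite{ABK} disprove Maxwell's bound with five
positive charges, and their iteration gives $10\ell-O(1)$ equilibria. Enciso
and Peralta-Salas~\cite{EPS} prove that charges of one sign in $\R^3$ always
have finitely many equilibria, with an exponential bound. We know of no earlier
lower bound for positive charges that exceeds the Voronoi order, in any
dimension.

\subsection{Outline of the method}

Our strategy resembles that of Duan~\cite{Duan}. One perturbs a symmetric degenerate
potential, uses charges that affect the field without affecting the nearest-site
geometry in the region of interest, and changes dimension by suspension. Here
the charges hidden from the local Voronoi diagram lie on a distant sphere. They
imitate a harmonic polynomial whose degree grows with $\ell$, and this growth
produces the extra power.

Several other ingredients have precedents. Weak axial charges at separated
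scales, and the passage to a limiting harmonic polynomial, appear in
ABK~\cite{ABK}. A polygon of masses breaks a critical circle in Rhie's
gravitational lens~\cite{Rhie}. Circles in orthogonal planes are used
in~\cite{EP}. Kozhasov~\cite{Kozhasov} builds spherical harmonics with many
critical points by inductive perturbation of zonal harmonics. The sites on the
distant sphere are supplied by Tchakaloff's theorem~\cite{Tchakaloff}.

\section{The symmetric harmonic model}\label{sec:model}

Fix $n\geq4$ and an integer $k\geq3$. Put
\begin{equation}
 r=\lceil n/2\rceil-1,\qquad q=\lfloor n/2\rfloor+1\geq3,
\end{equation}
so that $r+q=n$. Split the coordinates into consecutive blocks,
\begin{equation}
 \R^n=E_1\times\dots\times E_q,
\end{equation}
where $E_1,\dots,E_r$ are planes and the remaining one or two blocks are lines.
The last block is always the $x_n$-axis. Let $(s_i,\phi_i)$ be polar
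coordinates on $E_i$ for $i\leq r$, and let $s_i$ be the linear coordinate on
$E_i$ for $i>r$. Write $\sigma_i=s_i^2$.

A function independent of $\phi_1,\dots,\phi_r$ will be called invariant. We
regard it as a function on the orthant
\begin{equation}
 \Omega=\{(s_1,\dots,s_q):s_i>0\text{ for all }i\}.
\end{equation}
Each point of $\Omega$ represents an $r$-dimensional torus in $\R^n$.

\subsection{Resolving a critical manifold}

We repeatedly use the fact that a nondegenerate critical point persists, and
stays nondegenerate, under $C^2$-small perturbations. We also need its standard
extension to critical manifolds. A submanifold $\Sigma$ is a Morse--Bott
manifold of $f$ if it consists of critical points and the kernel of the Hessian
at each of them is the tangent space of $\Sigma$.

\begin{lemma}\label{lem:bott}
Let $\Sigma$ be a Morse--Bott manifold of $f$. Let $g$ be smooth near
$x_0\in\Sigma$, and suppose that $x_0$ is a nondegenerate critical point of
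$g|_\Sigma$. For all small $\eps>0$, the function $f+\eps g$ has a
nondegenerate critical point that tends to $x_0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,v)$ centered at $x_0$ with $\Sigma=\{v=0\}$. The matrix
$f_{vv}(0,0)$ is invertible. Hence the equation $f_v+\eps g_v=0$ has a smooth
local solution $v(u,\eps)$ with $v(u,0)=0$. Since $f$ is constant on $\Sigma$
near $x_0$ and $f_v(u,0)=0$,
\begin{equation}
 (f+\eps g)(u,v(u,\eps))=f(x_0)+\eps\bigl(g(u,0)+\eps\psi(u,\eps)\bigr)
\end{equation}
with $\psi$ smooth. For small $\eps>0$, the right side has a nondegenerate
critical point near $u=0$. It gives a critical point of $f+\eps g$. The Hessian
of the right side is the Schur complement of the invertible $vv$-block in the
full Hessian, so the full Hessian is invertible.
\end{proof}

Every application below concerns finitely many points $x_0$, so one value of
$\eps$ serves for all of them.

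\subsection{Jacobi factors}

\begin{lemma}\label{lem:jacobi}
Let $h$ be a homogeneous harmonic polynomial of degree $e$ on $\R^a$, where
$a\geq1$, and let $b\geq1$. Put $A=e+a/2-1$ and $B=b/2-1$, and define
\begin{equation}\label{eq:Q}
 Q_j(\sigma,\tau)=(\sigma+\tau)^j
 P_j^{(B,A)}\Bigl(\frac{\sigma-\tau}{\sigma+\tau}\Bigr),
\end{equation}
where $P_j^{(B,A)}$ is the Jacobi polynomial. Then $h(x)Q_j(|x|^2,|z|^2)$ is a
harmonic polynomial on $\R^a\times\R^b$. For fixed $\sigma>0$, the polynomial
$Q_j(\sigma,\cdot)$ has degree $j$ and has $j$ simple positive roots.
\end{lemma}

\begin{proof}
The explicit formula \cite[(4.3.2)]{Szego} gives
\begin{equation}
 Q_j=\sum_{i=0}^jc_i\sigma^{j-i}\tau^i,\qquad
 c_i=(-1)^i\binom{j+A}{i}\binom{j+B}{j-i}.
\end{equation}
By Euler's identity for $h$, the Laplacian of $hQ_j$ is
\begin{equation}
 4h\bigl(\sigma\partial_\sigma^2+(A+1)\partial_\sigma
 +\tau\partial_\tau^2+(B+1)\partial_\tau\bigr)Q_j.
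\end{equation}
It vanishes because
\begin{equation}
 c_i(j-i)(j-i+A)+c_{i+1}(i+1)(i+1+B)=0\qquad(0\leq i<j).
\end{equation}
Since $A,B>-1$, the polynomial $P_j^{(B,A)}$ has $j$ simple zeros in
$(-1,1)$~\cite[Section~3.3]{Szego}. The map
$\tau\mapsto(\sigma-\tau)/(\sigma+\tau)$ is a diffeomorphism from $(0,\infty)$
onto $(-1,1)$, which proves the last assertion.
\end{proof}

\subsection{A polynomial with $k^2$ critical rays}

Apply Lemma~\ref{lem:jacobi} to $h=1$ on $E_1$, with $z\in E_2$. This gives
harmonic polynomials
\begin{equation}\label{eq:hj}
 h_j=v^jP_j(\chi),\qquad v=\sigma_1+\sigma_2,\qquad
 \chi=\frac{\sigma_1-\sigma_2}{\sigma_1+\sigma_2},
\end{equation}
where $P_0,P_1,\dots$ is one fixed family of Jacobi polynomials. Apply the
lemma again to $h=h_k$ on $E_1\times E_2$, with $z\in E_3$ and $j=k$. We obtain
the invariant harmonic polynomial
\begin{equation}\label{eq:Y}
 Y=h_k\,Q_k(v,\sigma_3)
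\end{equation}
of degree $4k$.

Use $(v,\chi,\eta)$, with $\eta=\sigma_3/v$, as coordinates on $(0,\infty)^3$.
Then
\begin{equation}
 Y=v^{2k}P_k(\chi)Q_k(1,\eta).
\end{equation}
Let $\chi_1>\dots>\chi_k$ be the zeros of $P_k$, and let $\eta_1,\dots,\eta_k$
be those of $Q_k(1,\cdot)$. Near the ray
\begin{equation}\label{eq:rays}
 \Gamma_{\nu\mu}=\{\chi=\chi_\nu,\ \eta=\eta_\mu\},\qquad1\leq\nu,\mu\leq k,
\end{equation}
the function $Y$ is $(\chi-\chi_\nu)(\eta-\eta_\mu)$ times a nonvanishing
factor. Thus all $k^2$ rays are Morse--Bott manifolds of $Y$ in $(0,\infty)^3$.
When $q=3$, this is the only polynomial we need.

\subsection{Isolated critical points and suspension}

\begin{proposition}\label{prop:model}
For $3\leq i\leq q$, there is an invariant harmonic polynomial $H_i$ on
$E_1\times\dots\times E_i$, of degree at most $4k$, with at least
\begin{equation}
 \tfrac12k(k-1)^{i-2}(k-2)
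\end{equation}
nondegenerate critical points in $(0,\infty)^i$.
\end{proposition}

\begin{proof}
We begin with $i=3$. For $\delta>0$, the polynomial
$G_\delta=\sum_{j=1}^k\delta^{j^2}h_j$ is harmonic, and
\begin{equation}
 G_\delta|_{\Gamma_{\nu\mu}}=\sum_{j=1}^k\delta^{j^2}P_j(\chi_\nu)v^j.
\end{equation}
Orthogonal polynomials form a Sturm sequence~\cite[Section~3.3]{Szego}: after
zero terms are deleted, the number of sign changes in $P_0(t),\dots,P_k(t)$
equals the number of zeros of $P_k$ greater than $t$. At $t=\chi_\nu$ this
number is $\nu-1$. Hence $P_1(\chi_\nu),\dots,P_k(\chi_\nu)$ has at least
$\nu-2$ sign changes.

Consider one such change, between consecutive nonzero terms with indices
$1\leq a<b$. Substitute $v=\delta^{-a-b}\xi$. Then
\begin{equation}
 \delta^{ab}G_\delta|_{\Gamma_{\nu\mu}}
 =\sum_{j=1}^k\delta^{(j-a)(j-b)}P_j(\chi_\nu)\xi^j
 \longrightarrow P_a(\chi_\nu)\xi^a+P_b(\chi_\nu)\xi^b
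 \qquad(\delta\to0),
\end{equation}
because the terms with $a<j<b$ vanish. The limit has a nondegenerate critical
point in $\xi>0$. Different sign changes have different sums $a+b$, and so give
different points for small $\delta$. Fix such a $\delta$. The restrictions of
$G_\delta$ to the rays then have at least
\begin{equation}
 k\sum_{\nu=3}^k(\nu-2)=\tfrac12k(k-1)(k-2)
\end{equation}
nondegenerate critical points in total. By Lemma~\ref{lem:bott}, we may take
$H_3=Y+\eps G_\delta$ with $\eps$ small.

Now suppose that $H_i$ is given and $i<q$. Regard it as a function on
$(0,\infty)^{i+1}$. Each of its nondegenerate critical points becomes a
Morse--Bott half-line, with coordinate $\sigma_{i+1}$. Lemma~\ref{lem:jacobi},
with $h=1$ on $E_1\times\dots\times E_i$, gives an invariant harmonic
polynomial
\begin{equation}
 G=Q_k(\sigma_1+\dots+\sigma_i,\sigma_{i+1})
\end{equation}
of degree $2k$. On every half-line, $G$ is a polynomial of degree $k$ in
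$\sigma_{i+1}$ with $k$ simple positive roots. Its derivative therefore has
$k-1$ simple positive roots. By Lemma~\ref{lem:bott}, passing to
$H_{i+1}=H_i+\eps G$ multiplies the count by $k-1$.
\end{proof}

\section{Positive configurations for part (a)}\label{sec:positive}

Put $p=n-2$, and fix an integer $m\geq2$. Define
\begin{equation}
 H=\begin{cases}Y,&q=3,\\ H_{q-1},&q\geq4.\end{cases}
\end{equation}
This is an invariant harmonic polynomial on $\R^n$ of degree at most $4k$. In
$\Omega$ it has at least $\frac12(k-2)^{q-1}$ Morse--Bott curves. They are the
rays \eqref{eq:rays} if $q=3$. If $q\geq4$, then $H$ is independent of $x_n$,
and they are half-lines parallel to the last axis. We fix this finite
collection of curves.

The configuration has three parts. Axial charges resolve the curves into
tori, polygons resolve the tori into points, and charges on a distant sphere
replace $H$.

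\subsection{Charges on the axis}

Let $e_n$ be the last coordinate vector. The potential of charges on $\R e_n$
is invariant.

\begin{proposition}\label{prop:axis}
There is a potential $W$ of $m$ positive charges on $\R e_n$ such that $H+W$ has
at least $\frac12m(k-2)^{q-1}$ nondegenerate critical points in $\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bott}, it suffices to find a potential $W_0$ whose
restriction to each curve has $m$ nondegenerate maxima. We then take
$W=\eps W_0$.

For $q\geq4$, let
\begin{equation}\label{eq:wire}
 W_0(x)=\sum_{j=1}^m|x-jRe_n|^{-p}.
\end{equation}
Each half-line lies at a constant distance $\rho>0$ from the axis. Write
$x_n=jR+t$ on it. As $R\to\infty$, the restriction converges to
$(\rho^2+t^2)^{-p/2}$ in $C^2$ on bounded $t$-intervals. It therefore has a
nondegenerate maximum near each of the $m$ points $x_n=jR$.

For $q=3$, let
\begin{equation}
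 W_0(x)=\sum_{j=1}^mR^{jp}|x-R^je_n|^{-p}.
\end{equation}
Parametrize a ray by $t=|x|$. Along it, $x_n=\kappa t$ with a constant
$0<\kappa<1$. The restriction is
\begin{equation}
 w(t)=\sum_{j=1}^mb(t/R^j),\qquad b(t)=(1-2\kappa t+t^2)^{-p/2}.
\end{equation}
As $R\to\infty$, we have $w(R^jt)\to b(t)+m-j$ in $C^2$ on compact subsets of
$(0,\infty)$. The function $b$ has a nondegenerate maximum at $t=\kappa$. Thus
$w$ has one near each of the $m$ points $\kappa R^j$.

There are finitely many curves, so in either case a single large $R$ works for
all of them.
\end{proof}

\subsection{Polygons in the coordinate planes}

Each point in Proposition~\ref{prop:axis} represents a torus in $\R^n$. In the
coordinates $(s,\phi)$, the function $H+W$ is independent of $\phi$, so this
torus is a Morse--Bott manifold.

\begin{proposition}\label{prop:rings}
There is a potential $U$ of $rm$ positive charges such that $H+W+U$ has at least
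\begin{equation}\label{eq:count}
 \tfrac12(2m)^r\,m\,(k-2)^{q-1}
\end{equation}
nondegenerate critical points in $\R^n$.
\end{proposition}

\begin{proof}
For $i\leq r$, put unit charges at the points of $E_i$ with polar coordinates
$(R,2\pi j/m)$, $0\leq j<m$. Let $U_i$ be their potential. On one of the tori,
$|x|$ and $s_i$ are constant, and
\begin{equation}
 U_i=(R^2+|x|^2)^{-p/2}\sum_{j=0}^{m-1}
 \bigl(1-\beta\cos(\phi_i-2\pi j/m)\bigr)^{-p/2},
 \qquad\beta=\frac{2Rs_i}{R^2+|x|^2}.
\end{equation}
This depends only on $\phi_i$. Expand it in powers of $\beta$. The sum
$\sum_j\cos^d(\phi_i-2\pi j/m)$ is constant for $d<m$, and for $d=m$ it is a
constant plus $m2^{1-m}\cos m\phi_i$. All Taylor coefficients of $(1-t)^{-p/2}$
are positive. Hence, up to an additive constant and a positive factor, $U_i$
equals
\begin{equation}
 \cos m\phi_i+O(\beta)
\end{equation}
in $C^2$. Since $\beta\to0$ as $R\to\infty$, it has $2m$ nondegenerate critical
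points on the circle for large $R$.

Choose $R$ large enough for all the tori. On each torus, $U_1+\dots+U_r$ is a
sum of functions of separate angles, and has $(2m)^r$ nondegenerate critical
points. Lemma~\ref{lem:bott} applies with $U=\eps(U_1+\dots+U_r)$.
\end{proof}

\subsection{Replacing the polynomial by distant positive charges}

The next lemma is what preserves positivity. Its essential feature is that the
number of charges does not depend on the accuracy required.

\begin{lemma}\label{lem:shell}
Let $n\geq3$, let $H$ be a harmonic polynomial on $\R^n$ of degree at most
$D\geq2$, and let $B$ be a closed ball. For every large $R$, there are at most
$2(D+1)^{n-1}$ positive charges on the sphere $|x|=R$ whose Newtonian potential
$S_R$ satisfies
\begin{equation}
 \|S_R-C_R-H\|_{C^2(B)}=O(R^{-1})
\end{equation}
for a suitable constant $C_R$.
\end{lemma}

\begin{proof}
Let $d\omega$ be the rotation-invariant probability measure on the unit sphere.
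For $|a|=1$ and $|x|<R$, the Gegenbauer expansion reads
\begin{equation}\label{eq:gegenbauer}
 |x-Ra|^{2-n}=\sum_{d\geq0}R^{2-n-d}Z_d(x,a).
\end{equation}
Here $Z_d$ is homogeneous of degree $d$ in $x$ and is a spherical harmonic of
degree $d$ in $a$. If $h$ is a homogeneous harmonic polynomial of degree $e$,
then
\begin{equation}\label{eq:zonal}
 \int Z_d(x,a)h(a)\,d\omega(a)=
 \begin{cases}h(x)/\lambda_d,&d=e,\\0,&d\neq e,\end{cases}
 \qquad\lambda_d=\frac{2d+n-2}{n-2};
\end{equation}
see \cite[Chapter~1]{DaiXu}.

Let $H^{(d)}$ be the homogeneous part of $H$ of degree $d$. Fix
$\Lambda>\sum_{d=1}^D\lambda_d\max_{|a|=1}|H^{(d)}(a)|$. For $R\geq1$, the
density
\begin{equation}
 f_R(a)=\Lambda R^{D+n-2}+\sum_{d=1}^D\lambda_dR^{d+n-2}H^{(d)}(a)
\end{equation}
is positive and has total mass $\Lambda R^{D+n-2}$.

The spherical harmonics of degree at most $D$ span a space of dimension
\begin{equation}
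 M=\binom{D+n-1}{n-1}+\binom{D+n-2}{n-1}\leq2(D+1)^{n-1},
\end{equation}
and this space contains the constants. There is a positive measure
$\sum_j\zeta_j\delta_{a_j}$ on the unit sphere, with at most $M$ atoms, that
has the same integrals on this space as $f_R\,d\omega$. This is Tchakaloff's
theorem. Indeed, the normalized vector of integrals lies in the convex hull of
the compact set of evaluation vectors. That set lies in an affine space of
dimension $M-1$, and Carath\'eodory's theorem applies.

Put the charge $\zeta_j$ at $Ra_j$. By \eqref{eq:gegenbauer} and
\eqref{eq:zonal}, the Taylor polynomial of $S_R$ of degree $D$ at the origin is
\begin{equation}
 \Lambda R^D+H-H(0).
\end{equation}
The terms of \eqref{eq:gegenbauer} with $d>D$ sum to $O(R^{2-n}R^{-D-1})$ in
$C^2(B)$, uniformly in $a$. The charges are positive and have total
$\Lambda R^{D+n-2}$, so the remainder of $S_R$ is $O(R^{-1})$.
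\end{proof}

Choose a ball $B$ whose interior contains all the points counted in
\eqref{eq:count} and all the sites of $W$ and $U$. Apply Lemma~\ref{lem:shell}
with $D=4k$. For large $R$, the function $S_R+W+U$ still has at least
\eqref{eq:count} nondegenerate critical points. It is the Newtonian potential
of at most
\begin{equation}\label{eq:cost}
 (r+1)m+2(4k+1)^{n-1}
\end{equation}
positive charges.

For large $R$, no site on the sphere is a nearest site of any point of $B$. The
Voronoi diagram in $B$ is thus that of the axial charges and the polygons alone.
The factor $(k-2)^{q-1}$ in \eqref{eq:count} is produced by charges that this
part of the diagram does not see.

\subsection{Making every equilibrium nondegenerate}\label{sec:morse}

The finitely many points we have counted persist on an open set of sites and
strengths. They also persist when further sufficiently weak positive charges
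are added. We may therefore raise the number of charges to any prescribed
$\ell$ that is at least \eqref{eq:cost}.

To remove any other degeneracies, we use the transversality argument
of~\cite{MC}, as in~\cite{Duan}. The derivative of $\nabla V_\alpha(x)$ with
respect to $A_1$ is $-\zeta_1$ times the Hessian of $|x-A_1|^{-2\alpha}$. That
Hessian has radial eigenvalue $2\alpha(2\alpha+1)|x-A_1|^{-2\alpha-2}$ and
tangential eigenvalue $-2\alpha|x-A_1|^{-2\alpha-2}$, so it is invertible. By
parametric transversality, all critical points are nondegenerate for almost
every $A_1$. Composing with the projection onto a plane $L$ gives the same
conclusion for $V_\alpha|_L$. In both cases we choose $A_1$ close enough to its
original position to keep the points already counted.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Given a large $\ell$, put $m=\lfloor\ell/(2r+2)\rfloor$, and let $k$ be the
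largest integer with $2(4k+1)^{n-1}\leq\ell/2$. Then \eqref{eq:cost} is at most
$\ell$. Moreover, $m$ has order $\ell$ and $k$ has order $\ell^{1/(n-1)}$. By
\eqref{eq:count} and the preceding paragraphs,
\begin{equation}
 N^+_\ell(n)\geq2^{r-1}m^{r+1}(k-2)^{q-1}
 \geq c_n\ell^{\,r+1+(q-1)/(n-1)}.
\end{equation}
Since $r+1=\lceil n/2\rceil$ and $q-1=\lfloor n/2\rfloor$, the exponent is
$\gamma_n$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Blocks and exponents in the first dimensions.}
\begin{tabular}{@{}clcc@{}}
\toprule
$n$ & Block dimensions & Voronoi exponent & $\gamma_n$\\
\midrule
4 & $(2,1,1)$ & 2 & $8/3$\\
5 & $(2,2,1)$ & 3 & $7/2$\\
6 & $(2,2,1,1)$ & 3 & $18/5$\\
7 & $(2,2,2,1)$ & 4 & $9/2$\\
\bottomrule
\end{tabular}
\end{table}

\section{The planar statements}\label{sec:planar}

Let $F$ be a real polynomial of degree $k+1$ whose derivative has $k$ simple
real roots $t_1,\dots,t_k$. As a function on the $(x_1,x_2)$-plane, $F(x_2)$ has
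the $k$ Morse--Bott lines $x_2=t_j$.

Take a line parallel to these and distinct from them, in the plane or outside
it. Place $m$ equal positive charges on it with a large spacing. The argument
following \eqref{eq:wire} applies to every positive exponent, and gives $m$
nondegenerate maxima on each of the $k$ lines. By Lemma~\ref{lem:bott}, if the
charges are weak enough, their potential $W$ has the following property:
\begin{equation}\label{eq:planar-model}
 F(x_2)+W\ \text{has at least $km$ nondegenerate critical points in the plane.}
\end{equation}
It remains to replace $F(x_2)$ by $O(k^2)$ charges.

\subsection{A plane in Coulomb space}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $L=\{x_3=0\}\subset\R^3$. The polynomial
$H=\operatorname{Re}F(x_2+ix_3)$ is harmonic and restricts to $F(x_2)$ on $L$.
By Lemma~\ref{lem:shell}, at most $2(k+2)^2$ positive charges approximate $H$,
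up to a constant, as closely as desired in $C^2$ on a fixed ball. Together with
\eqref{eq:planar-model}, this gives $km$ nondegenerate critical points on $L$
from at most $m+2(k+2)^2$ positive charges. Take $m=\lfloor\ell/2\rfloor$ and
$k=\lfloor\sqrt\ell/2\rfloor-2$, and apply Section~\ref{sec:morse}.
\end{proof}

\subsection{Coplanar charges of both signs}

\begin{lemma}\label{lem:signed}
Let $\alpha>0$ and $D\geq2$. Every real polynomial $G$ on $\R^2$ of degree at
most $D$ is a limit, in $C^2$ on bounded sets, of potentials $V_\alpha$ of at
most $(D+1)(D+2)/2$ real charges in $\R^2$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\C$. For $a\neq0$, the Taylor polynomial of
$|z-a|^{-2\alpha}$ of degree $D$ at the origin is
\begin{equation}
 T_a(z)=|a|^{-2\alpha}\sum_{u+v\leq D}
 \frac{(\alpha)_u(\alpha)_v}{u!\,v!}
 \Bigl(\frac za\Bigr)^u\Bigl(\frac{\bar z}{\bar a}\Bigr)^v,
\end{equation}
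where $(\alpha)_u$ is the rising factorial. The numerical coefficients are
nonzero, and the functions $a^{-u}\bar a^{-v}$ are linearly independent. Thus no
nonzero linear functional on polynomials of degree at most $D$ annihilates
every $T_a$. We can therefore choose a basis $T_{a_1},\dots,T_{a_M}$ of the real
polynomials of degree at most $D$, where $M=(D+1)(D+2)/2$.

For $R\geq1$, write
\begin{equation}
 R^{-D}G(Rz)=\sum_{j=1}^M\zeta_j(R)T_{a_j}(z).
\end{equation}
The coefficients on the left are bounded, so the real numbers $\zeta_j(R)$ are
bounded. Taylor's theorem now gives
\begin{equation}
 \sum_{j=1}^MR^{D+2\alpha}\zeta_j(R)|z-Ra_j|^{-2\alpha}
 =R^D\sum_{j=1}^M\zeta_j(R)|z/R-a_j|^{-2\alpha}=G(z)+O(R^{-1})
\end{equation}
in $C^2$ on bounded sets. Charges equal to zero are omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Place the $m$ charges in \eqref{eq:planar-model} in the plane, and apply
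Lemma~\ref{lem:signed} to $G=F(x_2)$ with $D=k+1$. This gives $km$ nondegenerate
critical points from at most $m+(k+2)(k+3)/2$ charges. Choose $m$ and $k$ as in
part (b), and apply Section~\ref{sec:morse}.
\end{proof}

For $\alpha=1/2$, the points in part (c) are also equilibria of the same
coplanar charges in $\R^3$, because the normal force vanishes on their plane.

\section{Bounds that remain valid}\label{sec:bounds}

In even dimensions the Newtonian kernel is rational, and the growth is
polynomial. We record the usual B\'ezout estimate for comparison; see
\cite{EFO,Zolotov} for bounds of this kind.

\begin{proposition}\label{prop:bezout}
For even $n\geq4$, we have $N^+_\ell(n)\leq(n\ell)^n$. In particular, for large
$\ell$,
\begin{equation}
 c_4\ell^{8/3}\leq N^+_\ell(4)\leq256\,\ell^4.
\end{equation}
\end{proposition}

\begin{proof}
Multiplying the gradient by $\prod_i|x-A_i|^n$ gives $n$ polynomials of degree
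at most $1+n(\ell-1)$. Every nondegenerate equilibrium is a nonsingular common
zero of these polynomials. B\'ezout's theorem gives the upper bound, and
Theorem~\ref{thm:main}(a) gives the lower bound.
\end{proof}

On a line, a nonconstant restriction of \eqref{eq:potential} has at most
$2\ell-1$ critical points, by Duan~\cite{DuanLine} and
Oliveira~\cite{OliveiraLine}. Part (b) shows that no linear bound extends from
lines to planes. For the logarithmic kernel in the plane, the equilibria are
zeros of $\sum_i\zeta_i/(z-A_i)$, and there are at most $\ell-1$ of them. Part
(c) shows that no kernel with $\alpha>0$ admits a linear bound for real charges.

\section{Checks and limitations}

The first instance of \eqref{eq:Y} can be checked directly. For $n=4$ and
$k=1$, it is a constant multiple of
\begin{equation}
 (x_1^2+x_2^2-2x_3^2)(x_1^2+x_2^2+x_3^2-7x_4^2).
\end{equation}
Call the two factors $h$ and $Q$. Then $\Delta h=0$, $\Delta Q=-8$, and
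$\nabla h\cdot\nabla Q=4h$. Hence $\Delta(hQ)=-8h+8h=0$, as required.

The choices in the proof are made in the order $H$, $W$, $U$, $S_R$. Each
choice depends only on $k$, $m$, and the preceding choices. It has to preserve
only finitely many nondegenerate critical points, and its small or large
parameters do not enter \eqref{eq:cost}. No uniformity in $k$ or $m$ is needed.
In exchange, the proof gives no useful control of the ratios of the charges or
of the distances. It does not apply to unit charges.

We do not claim that $\gamma_n$ or $3/2$ is optimal. Nor do we pass the
quadratic order for positive charges in $\R^3$. Using both an axis and a polygon
there would require a critical curve in the meridian half-plane, and hence a
surface of critical points. A nonconstant harmonic polynomial has no such
surface, by uniqueness for the Cauchy problem. This is why the construction
requires $q\geq3$. Finally, the sign restriction is essential to the distinction
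between parts (b) and (c): we have no superlinear example in which the charges
are both positive and coplanar.

\section{Summary of the argument}

\begin{center}
\begin{tabularx}{0.96\linewidth}{@{}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Ingredient & Effect\\
\midrule
Jacobi factors and suspension & A harmonic polynomial of degree at most $4k$
with at least $\frac12(k-2)^{\lfloor n/2\rfloor}$ critical curves modulo
rotations.\\
$m$ weak charges on an axis & Each curve gives $m$ critical tori.\\
$\lceil n/2\rceil-1$ weak regular $m$-gons & Each torus gives
$(2m)^{\lceil n/2\rceil-1}$ nondegenerate critical points.\\
$O(k^{n-1})$ positive charges on a distant sphere & The polynomial is replaced,
to any required accuracy.\\
$m\asymp\ell$ and $k\asymp\ell^{1/(n-1)}$ & Part (a): the Voronoi order fails
for every $n\geq4$.\\
$k$ parallel critical lines in a plane & Parts (b) and (c), with $m\asymp\ell$
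and $k\asymp\sqrt\ell$.\\
\bottomrule
\end{tabularx}
\end{center}

There is no conflict with GNS Theorem~1.7. If the sites and strengths are fixed
and generic and $\alpha$ tends to infinity, the count eventually falls to the
Voronoi count. For our configurations, all but a fraction $O(\ell^{-1/2})$ of the
count is lost on the way.

\end{document}
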